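\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\eN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Northcott numbers]{Northcott numbers of Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Northcott number of a field of algebraic numbers is the limit inferior of the Weil height on that field. We show that every real number $t\ge 0$ is the Northcott number of a Galois extension of $\Q$. The extension can be taken to be pseudo algebraically closed, and such that all of its finite extensions also have Northcott number $t$. The proof depends on a bound for the increase in the Northcott number of a field of totally $p$-adic numbers when further primes are required to split. We also construct a Galois extension of $\Q$, different from $\oQ$, that has no nontrivial relative Bogomolov extension.
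\end{abstract}

\maketitle

\section{Introduction}

Let $\oQ$ be an algebraic closure of $\Q$, and let $F\subseteq\oQ$ be a number field. At each place $v$ of $F$ we write $|\ |_v$ for the absolute value that extends the usual archimedean or $p$-adic absolute value on $\Q$, and we put $n_v=[F_v:\Q_v]/[F:\Q]$. The {\it height} of an element $\alpha$ of $F$ is
\begin{equation}\label{ht}
h(\alpha)=\sum_v n_v\log^+|\alpha|_v .
\end{equation}
Enlarging $F$ leaves this sum unchanged, so $h$ is a function on $\oQ$. The {\it Northcott number} of a subfield $L\subseteq\oQ$ is
\begin{equation}\label{nn}
\eN(L)=\inf\big\{t\ge 0: h(\alpha)\le t\ \text{for infinitely many $\alpha$ in $L$}\big\},
\end{equation}
where $\inf\emptyset=\infty$. By Northcott's theorem, $\eN(L)=\infty$ if $L$ is a number field.

Vidaux and Videla \cite{VV} asked which real numbers occur as Northcott numbers. For each $t\ge 0$, Pazuki, Technau and Widmer \cite{PTW} found a field $L$ with $t\le \eN(L)\le 2t$, and Okazaki and Sano \cite{OS} found one with $\eN(L)=t$. These fields are generated by radicals of unbounded order. Their Galois closures contain infinitely many roots of unity, and so have Northcott number $0$. As far as we know, the question has remained open for Galois extensions of $\Q$. Here one must control the heights of all rational expressions in all the conjugates of a set of generators. Our main purpose is to answer the question in this case.

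We recall that a field $L$ is {\it pseudo algebraically closed} if every geometrically irreducible variety over $L$ has an $L$-rational point.

\begin{theorem}\label{thm1}
Let $t\ge 0$ be a real number. Then there exists a Galois extension $L/\Q$ with the following properties:
\begin{itemize}
\item[(i)] $\eN(L)=t$, and $h(\alpha)>t$ for every $\alpha$ in $L\setminus\Q$,
\item[(ii)] $\eN(L')=t$ for every finite extension $L'$ of $L$,
\item[(iii)] $L$ is pseudo algebraically closed.
\end{itemize}
\end{theorem}

Amoroso, David and Zannier \cite{ADZ} asked for a pseudo algebraically closed field on which the positive values of $h$ are bounded away from zero. Pottmeyer \cite{Po} gave an example, and Fehm \cite{Fe} gave one with infinite Northcott number. Theorem \ref{thm1} shows that every finite Northcott number also occurs among pseudo algebraically closed fields.

If $S$ is a finite set of primes, we write $\Omega_S$ for the field of algebraic numbers whose minimal polynomial splits over $\Q_p$ for each $p$ in $S$. Then $\Omega_S/\Q$ is a Galois extension, $\Omega_\emptyset=\oQ$, and $\Omega_{S\cup T}=\Omega_S\cap\Omega_T$. A number field is contained in $\Omega_S$ if and only if each prime in $S$ splits completely in it. We put
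\begin{equation*}
\mu(S)=\eN(\Omega_S)\quad\text{and}\quad w(S)=\sum_{p\in S}\frac{\log p}{p-1}.
\end{equation*}
Bombieri and Zannier \cite{BZ} proved that
\begin{equation}\label{bz}
\frac12\sum_{p\in S}\frac{\log p}{p+1}\le \mu(S)\le w(S),
\end{equation}
(see \cite{Fi} and \cite{FP} for extensions and refinements). The two sides of (\ref{bz}) differ by more than a factor of $2$, so these bounds cannot place $\mu(S)$ close to a prescribed positive number. We do not evaluate $\mu(S)$. We show instead that it changes by a small amount when a large prime is adjoined to $S$.

\begin{theorem}\label{thm2}
If $S$ and $T$ are finite sets of primes, then
\begin{equation}\label{sub}
\mu(S)\le\mu(S\cup T)\le\mu(S)+w(T).
\end{equation}
\end{theorem}

\noindent The case $S=\emptyset$ is the upper bound in (\ref{bz}). Theorem \ref{thm2} is proved in section 3, and in section 4 we deduce Theorem \ref{thm1} from it.

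Our last result concerns the value $t=0$ in a relative setting. Following Grizzard \cite{Gr}, an extension $K'/K$ of subfields of $\oQ$ is {\it Bogomolov} if the positive values of $h$ on $K'\setminus K$ are bounded away from zero. Grizzard showed that a Galois extension $K$ of $\Q$ has a nontrivial Bogomolov extension whenever some prime has finite ramification index in $K$. This hypothesis is not necessary: by \cite{Po}, every finite extension of the field generated by $\sqrt{-1}$ and the totally real numbers is Bogomolov. In section 5 we show that it nevertheless cannot be replaced by the hypothesis $K\ne\oQ$.

\begin{theorem}\label{thm3}
There exists a Galois extension $K/\Q$, with $K\ne\oQ$, that has the following property. If $K'\ne K$ is a finite extension of $K$ and $\epsilon>0$, then $K'=K(\alpha)$ for some $\alpha$ with $0<h(\alpha)<\epsilon$. In particular, $K$ has no nontrivial Bogomolov extension.
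\end{theorem}

We do not know if Theorem \ref{thm1} and Theorem \ref{thm3} have a common extension to $t>0$, in which each proper finite extension of $L$ has generators of height arbitrarily close to $t$.

\section{Preliminary Lemmas}

For each prime $p$ we fix an algebraic closure $\oQ_p$ of $\Q_p$, with absolute value $|\ |_p$. By a {\it disc} we mean a set $\{z\in\oQ_p:|z-c|_p\le\rho\}$. We begin with a form of Hensel's lemma.

\begin{lemma}\label{lem1}
Let $G$ and $H$ be in $\Q_p[x]$, and let $\xi\in\Q_p$ be a simple root of $G$. Let $\varpi\in\Q_p^\times$ satisfy $|\varpi|_p<|\xi-\xi'|_p$ for every other root $\xi'$ of $G$ in $\oQ_p$. Assume that
\begin{equation}\label{hen}
|H(z)|_p<|\varpi G'(\xi)|_p
\end{equation}
on the disc $|z-\xi|_p\le|\varpi|_p$. Then $G+H$ is not the zero polynomial, and it has a root in $\Q_p$ that belongs to this disc.
\end{lemma}

\begin{proof}
The polynomial
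\begin{equation*}
\frac{G(\xi+\varpi u)}{\varpi G'(\xi)}=u\prod_{\xi'}\Big(1+\frac{\varpi u}{\xi-\xi'}\Big),
\end{equation*}
where the roots $\xi'$ are repeated according to multiplicity, belongs to $u+p\Z_p[u]$. The maximum of the absolute value of a polynomial on the unit disc is attained, and equals the largest absolute value of a coefficient. Hence (\ref{hen}) implies that $H(\xi+\varpi u)/(\varpi G'(\xi))$ belongs to $p\Z_p[u]$. The sum of these two polynomials is congruent to $u$ modulo $p$. It is therefore nonzero, and it has a root in $\Z_p$.
\end{proof}

In the rest of this section $\alpha$ is an algebraic number of degree $m\ge2$. We write $f$ for its primitive minimal polynomial in $\Z[x]$, and $a$ for the leading coefficient of $f$. If $g$ is a nonzero polynomial, its Mahler measure $M(g)$ is defined by
\begin{equation*}
\log M(g)=\int_0^1\log\big|g(e^{2\pi i\theta})\big|\dd\theta,
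\end{equation*}
so that $\log M(f)=mh(\alpha)$. The next lemma shows that the roots of $f$ cannot concentrate in a small disc.

\begin{lemma}\label{lem2}
Let $p$ be a prime and $k$ a positive integer. If a disc of radius $p^{-k}$ contains $\nu$ roots of $f$, then
\begin{equation}\label{clu}
\nu\le 1+m\bigg(\frac{1+2h(\alpha)}{k\log p}\bigg)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ be the roots of $f$ in $\oQ_p$, and let $\Delta$ be the discriminant of $f$. As $f$ is primitive, Gauss's lemma gives
\begin{equation}\label{gauss}
|a|_p\prod_{i=1}^m\max\{1,|\alpha_i|_p\}=1.
\end{equation}
Therefore
\begin{equation*}
|\Delta|_p=\prod_{i\ne j}\frac{|\alpha_i-\alpha_j|_p}{\max\{1,|\alpha_i|_p\}\max\{1,|\alpha_j|_p\}},
\end{equation*}
where the product is over ordered pairs. Each factor is at most $1$, and at least $\nu(\nu-1)$ factors are at most $p^{-k}$. Now $\Delta$ is a nonzero integer, and Mahler's inequality \cite{Ma} asserts that $|\Delta|\le m^mM(f)^{2m-2}$. We find that
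\begin{equation*}
\nu(\nu-1)k\log p\le\log|\Delta|\le m^2\big(1+2h(\alpha)\big),
\end{equation*}
and (\ref{clu}) follows.
\end{proof}

For $d\ge0$ let $V_d$ be the space of polynomials in $\Q[x]$ of degree at most $d$.

\begin{lemma}\label{lem3}
Let $n$ be a positive integer. Then $V_{mn}$ is spanned by the polynomials
\begin{equation}\label{span}
x^c f(x)^i f'(x)^{n-1-i},\qquad 0\le c\le m,\quad 0\le i\le n-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $d\ge 2m$ and let $P$ be in $V_d$. Because $f$ and $f'$ are relatively prime, there exists $R$ in $V_{m-1}\subseteq V_{d-m}$ such that $f$ divides $P-f'R$. The quotient belongs to $V_{d-m}$. This shows that $V_d=fV_{d-m}+f'V_{d-m}$, and the lemma follows by induction on $n$.
\end{proof}

\begin{lemma}\label{lem4}
We have
\begin{equation}\label{arch}
\int_0^1\log\max\big\{|f(e^{2\pi i\theta})|,|f'(e^{2\pi i\theta})|\big\}\dd\theta\le mh(\alpha)+2\log(2m+1).
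\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be a complex root of $f$. Then $\beta/|\beta|$ is the point of the unit circle nearest to $\beta$, and so $\big|z-\beta/|\beta|\big|\le2|z-\beta|$ whenever $|z|=1$. Since $|e^{2\pi i\theta}-1|\ge4|\theta|$ for $|\theta|\le\frac12$, we get
\begin{equation*}
\int_0^1|e^{2\pi i\theta}-\beta|^{-1/2}\dd\theta\le\int_{-1/2}^{1/2}|2\theta|^{-1/2}\dd\theta=2.
\end{equation*}
We also have
\begin{equation*}
\log^+\bigg|\frac{f'(z)}{f(z)}\bigg|\le 2\log\Big(1+\sum_{f(\beta)=0}|z-\beta|^{-1/2}\Big).
\end{equation*}
By concavity of the logarithm, the mean of $\log^+|f'/f|$ on the unit circle is at most $2\log(2m+1)$. The left hand side of (\ref{arch}) is the sum of this mean and $\log M(f)$.
\end{proof}

\section{Polynomials that split at prescribed primes}

In this section we show that a single element of $\Omega_S$ of large degree gives rise to infinitely many elements of $\Omega_{S\cup T}$ with controlled height. As in the proof of the upper bound in (\ref{bz}), we select a polynomial with well separated roots over each field $\Q_p$, and approximate all of these by one polynomial with integer coefficients. The approximation is carried out in a basis taken from (\ref{span}), and not in the basis of monomials. The idea of rounding with respect to integer polynomials adapted to a given distribution of roots occurs, at the archimedean place, in the work of Smith \cite{Sm}.

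\begin{theorem}\label{thm4}
Let $S$ and $T$ be disjoint finite sets of primes, not both empty. Let $\alpha$ be an element of $\Omega_S$ of degree $m\ge2$, and let $k$ be a positive integer. Then
\begin{align}\label{main}
\begin{split}
\mu(S\cup T)\le h(\alpha)&+w(T)+\frac{2\log(2m+1)}{m}\\
&+\sum_{p\in S}\bigg\{\frac{(k+1)\log p}{m}+\bigg(\frac{(1+2h(\alpha))\log p}{k}\bigg)^{1/2}\bigg\}.
\end{split}
\end{align}
\end{theorem}

\begin{proof}
Let $f$ and $a$ be as in section 2. To each prime $p$ in $S\cup T$ we attach integers $a_p$ and $k_p$, and a finite collection $\D_p$ of disjoint discs of radius $\rho_p=p^{-k_p}$. Each disc $D$ in $\D_p$ is given a center $c_D$ in $\Q_p$ and a multiplicity $m_D$. The choices are as follows.
\begin{itemize}
\item[(i)] If $p$ is in $S$, then $a_p=a$, $k_p=k$, and $\D_p$ consists of the discs of radius $p^{-k}$ that contain a root of $f$. We let $m_D$ be the number of roots of $f$ in $D$, and we let $c_D$ be one of them. This root is in $\Q_p$ because $\alpha$ is in $\Omega_S$.
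\item[(ii)] If $p$ is in $T$, then $a_p=1$, $k_p=0$, and $\D_p$ consists of the unit disc alone, with $c_D=0$ and $m_D=m$.
\end{itemize}
In both cases the multiplicities have sum $m$. We write $\nu_p$ for the largest of them, and for $D$ in $\D_p$ we put
\begin{equation*}
W_D=|a_p|_p\,\rho_p^{m_D}\prod_{\substack{D'\in\D_p\\ D'\ne D}}|c_D-c_{D'}|_p^{m_{D'}}.
\end{equation*}
Then for all $z$ in $D$ we have
\begin{equation}\label{ff}
|f(z)|_p\le W_D\quad\text{and}\quad|f'(z)|_p\le W_D/\rho_p.
\end{equation}
If $p$ is in $T$ this is clear, as $W_D=\rho_p=1$. Suppose that $p$ is in $S$. The distance from $z$ to a root in $D$ is at most $\rho_p$, and the distance from $z$ to a root in $D'\ne D$ equals $|c_D-c_{D'}|_p>\rho_p$. This gives the first inequality. It also gives the second, because $f'$ is a sum of products in each of which one linear factor of $f$ is omitted.

Now let $n$ be a positive integer and put $N=mn$. By Lemma \ref{lem3} we can select a basis $B_0,\dots,B_N$ of $V_N$ from among the polynomials (\ref{span}). Each $B_l$ is in $\Z[x]$. It follows from (\ref{ff}) that there is a constant $C\ge1$, independent of $n$, such that
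\begin{equation}\label{Bp}
|B_l(z)|_p\le C\,(W_D/\rho_p)^n
\end{equation}
for all $l$, all $p$ in $S\cup T$, all $D$ in $\D_p$, and all $z$ in $D$.

For each $p$ in $S\cup T$ we define
\begin{equation*}
G_p(x)=a_p^n\prod_{D\in\D_p}\ \prod_{j=0}^{nm_D-1}\big(x-c_D-jp^{k_p}\big).
\end{equation*}
This polynomial has degree $N$, and it has $N$ distinct roots in $\Q_p$. The largest absolute value of one of its coefficients is
\begin{equation*}
|a_p|_p^n\prod_{D\in\D_p}\max\{1,|c_D|_p\}^{nm_D}=1,
\end{equation*}
where we have used (\ref{gauss}) if $p$ is in $S$. Thus $G_p$ belongs to $\Z_p[x]$.

The distance between two roots of $G_p$ is greater than $\rho_p/N$. We select a power $\varpi_p$ of $p$ such that
\begin{equation*}
\rho_p/(pN)<|\varpi_p|_p\le\rho_p/N.
\end{equation*}
Then the discs of radius $|\varpi_p|_p$ centered at the roots of $G_p$ are disjoint, and each of them is contained in a member of $\D_p$. At the root $\xi=c_D+jp^{k_p}$ we have
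\begin{equation*}
|G_p'(\xi)|_p=W_D^n\,\rho_p^{-1}\,\big|j!\,(nm_D-1-j)!\big|_p.
\end{equation*}
Since $|j!|_p\ge p^{-j/(p-1)}$ for all $j\ge0$, we conclude that
\begin{equation}\label{low}
|\varpi_pG_p'(\xi)|_p>(pN)^{-1}\,W_D^n\,p^{-n\nu_p/(p-1)}.
\end{equation}

Let $s_p$ be the least integer such that
\begin{equation}\label{sp}
p^{s_p}\ge CpN\rho_p^{-n}p^{n\nu_p/(p-1)},
\end{equation}
and let $\Pi$ be the product of the integers $p^{s_p}$ for $p$ in $S\cup T$. As $n\to\infty$ we have
\begin{equation}\label{Pi}
\log\Pi=n\sum_{p\in S\cup T}\Big(k_p+\frac{\nu_p}{p-1}\Big)\log p+O(\log n).
\end{equation}
Write $G_p=\sum_l\gamma_{p,l}B_l$ with $\gamma_{p,l}$ in $\Q_p$. By the Chinese remainder theorem there exist rational numbers $b_l$, integral at all primes outside $S\cup T$, such that
\begin{equation}\label{crt}
|b_l-\gamma_{p,l}|_p\le p^{-s_p}
\end{equation}
for each $p$ in $S\cup T$. By adding an integer multiple of $\Pi$ to $b_l$, we may assume that $0\le b_l<\Pi$. We now define
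\begin{equation*}
g_n=\sum_{l=0}^Nb_lB_l.
\end{equation*}
If $p$ is in $S\cup T$, then $G_p$ and $g_n-G_p$ both belong to $\Z_p[x]$. At the remaining primes the numbers $b_l$ are integral. Hence $g_n$ belongs to $\Z[x]$.

Let $p$ be in $S\cup T$ and $D$ in $\D_p$. From (\ref{Bp}), (\ref{sp}) and (\ref{crt}) we get
\begin{equation*}
|g_n(z)-G_p(z)|_p\le(pN)^{-1}\,W_D^n\,p^{-n\nu_p/(p-1)}
\end{equation*}
for all $z$ in $D$. In view of (\ref{low}), Lemma \ref{lem1} applies with $H=g_n-G_p$ at every root of $G_p$. It shows that $g_n$ is nonzero and has $N$ distinct roots in $\Q_p$. As the degree of $g_n$ is at most $N$, these are all of its roots. Therefore $g_n$ has $N$ distinct roots in $\oQ$, and they belong to $\Omega_{S\cup T}$.

It remains to estimate the heights of these roots. On the complex unit circle we have
\begin{equation*}
|g_n(z)|\le(N+1)\,\Pi\,\max\{|f(z)|,|f'(z)|\}^{n-1}.
\end{equation*}
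Using Lemma \ref{lem4} and (\ref{Pi}), we find that
\begin{equation}\label{lims}
\limsup_{n\to\infty}\frac{\log M(g_n)}{N}\le h(\alpha)+\frac{2\log(2m+1)}{m}+\sum_{p\in S\cup T}\Big(k_p+\frac{\nu_p}{p-1}\Big)\frac{\log p}{m}.
\end{equation}
The primes in $T$ contribute exactly $w(T)$ to the last sum. For $p$ in $S$ we bound $\nu_p/(p-1)\le\nu_p$ by Lemma \ref{lem2}. It follows that the right hand side of (\ref{lims}) is at most the right hand side of (\ref{main}).

Finally, suppose that $0\le\tau<\mu(S\cup T)$. Then the number $J$ of elements of $\Omega_{S\cup T}$ with height at most $\tau$ is finite. Because $g_n$ has integer coefficients, we have
\begin{equation*}
(N-J)\tau\le\sum_{g_n(\beta)=0}h(\beta)\le\log M(g_n).
\end{equation*}
Hence $\tau$ is at most the left hand side of (\ref{lims}). This proves (\ref{main}).
\end{proof}

We now prove Theorem \ref{thm2}. The first inequality in (\ref{sub}) holds because $\Omega_{S\cup T}\subseteq\Omega_S$. In proving the second we may assume that $T$ is nonempty and disjoint from $S$. By (\ref{bz}) the number $\mu(S)$ is finite. Let $\alpha_1,\alpha_2,\dots$ be distinct elements of $\Omega_S$ such that
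\begin{equation*}
\limsup_{j\to\infty}h(\alpha_j)\le\mu(S).
\end{equation*}
By Northcott's theorem their degrees $m_j$ tend to infinity. We apply Theorem \ref{thm4} to $\alpha_j$ with $k=\lceil m_j^{1/2}\rceil$. As $j\to\infty$, all terms on the right of (\ref{main}) other than the first two tend to zero, and (\ref{sub}) follows.

\section{The construction of $L$}

We construct $L$ as the union of a tower of Galois number fields. At each stage we impose splitting at a new finite set of primes, selected from those that split in the field already constructed. Checcoli and Fehm \cite{CF} used a related procedure, together with the lower bound of Bombieri and Zannier, to produce Galois extensions with infinite Northcott number.

\begin{lemma}\label{lem5}
Let $F/\Q$ be a finite Galois extension, let $X$ be a finite subset of $\oQ\setminus F$, and let $P$ and $\epsilon$ be positive. Then there exists a finite set $T$ of primes greater than $P$ such that
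\begin{equation*}
F\subseteq\Omega_T,\quad X\cap\Omega_T=\emptyset,\quad\text{and}\quad w(T)<\epsilon.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\beta$ be in $X$. The Galois closure of $F(\beta)$ over $\Q$ is strictly larger than $F$. By the Chebotarev density theorem, there are infinitely many primes $p$ that split completely in $F$ but not in this closure. For such a prime, $\Omega_{\{p\}}$ is a Galois extension of $\Q$ that contains $F$, and so it cannot contain $\beta$. We form $T$ by selecting one sufficiently large prime of this kind for each $\beta$ in $X$.
\end{proof}

\begin{lemma}\label{lem6}
Let $F/\Q$ be a finite Galois extension, let $t\ge0$, and let $P$ and $\epsilon$ be positive. Then there exists a finite set $S$ of primes greater than $P$ such that $F\subseteq\Omega_S$,
\begin{equation*}
t<\mu(S)<t+\epsilon,
\end{equation*}
and $h(\beta)>t$ for every $\beta$ in $\Omega_S\setminus F$.
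\end{lemma}

\begin{proof}
Let $p_1<p_2<\cdots$ be the primes $p>P$ that split completely in $F$ and satisfy $w(\{p\})<\epsilon/2$. Put $S_j=\{p_1,\dots,p_j\}$. These primes have positive density, and so the lower bound in (\ref{bz}) implies that $\mu(S_j)\to\infty$. Let $j$ be the least index for which $\mu(S_j)>t$. We have $j\ge1$ because $\mu(\emptyset)=0$. Then Theorem \ref{thm2} gives
\begin{equation*}
t<\mu(S_j)\le\mu(S_{j-1})+w(\{p_j\})<t+\epsilon/2.
\end{equation*}
In particular, the set $X$ of elements of $\Omega_{S_j}\setminus F$ with height at most $t$ is finite. Let $T$ be provided by Lemma \ref{lem5}, with $\epsilon/2$ in place of $\epsilon$. A second application of Theorem \ref{thm2} shows that $S=S_j\cup T$ has the required properties.
\end{proof}

To obtain a pseudo algebraically closed field we use two known results. First, an algebraic extension $L$ of $\Q$ is pseudo algebraically closed if every geometrically irreducible affine plane curve over $\Q$ has an $L$-rational point, (see \cite[Theorem 11.2.3]{FJ}). Second, let $S$ be a finite set of primes. If a smooth, geometrically irreducible variety over $\Q$ has a $\Q_p$-rational point for each $p$ in $S$, then it has an $\Omega_S$-rational point, (see \cite[Th\'eor\`eme 1.3]{MB}).

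We now prove Theorem \ref{thm1}. Let
\begin{equation*}
\Q=E_1\subseteq E_2\subseteq\cdots
\end{equation*}
be finite Galois extensions of $\Q$ with union $\oQ$. Let $C_1,C_2,\dots$ be a list of the geometrically irreducible affine plane curves over $\Q$. By the Weil bound and Hensel's lemma, there is a number $P_k$ such that $C_k$ has a smooth $\Q_p$-rational point for every $p>P_k$.

We will construct finite Galois extensions $\Q=F_0\subseteq F_1\subseteq\cdots$ of $\Q$ that satisfy the following conditions for each $k\ge1$:
\begin{itemize}
\item[(a)] every element of $F_kE_k\setminus F_{k-1}E_k$ has height greater than $t$,
\item[(b)] $F_k\cap F_{k-1}E_k=F_{k-1}$,
\item[(c)] there exists $\alpha_k$ in $F_k\setminus F_{k-1}$ with $h(\alpha_k)<t+2/k$,
\item[(d)] the curve $C_k$ has an $F_k$-rational point.
\end{itemize}
Suppose that $F_{k-1}$ is given. By Lemma \ref{lem6} there is a finite set $S$ of primes greater than $P_k$ such that $F_{k-1}E_k\subseteq\Omega_S$, $\mu(S)<t+1/k$, and
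\begin{equation}\label{gap}
h(\beta)>t\quad\text{for all $\beta$ in $\Omega_S\setminus F_{k-1}E_k$}.
\end{equation}
There are finitely many subfields of $F_{k-1}E_k$ that strictly contain $F_{k-1}$. Let $X$ consist of one primitive element over $\Q$ for each of them. We apply Lemma \ref{lem5} to $F_{k-1}$ and $X$, and obtain a finite set $T$ of primes greater than $P_k$ such that $w(T)<1/k$ and
\begin{equation}\label{disj}
\Omega_T\cap F_{k-1}E_k=F_{k-1}.
\end{equation}
By Theorem \ref{thm2} we have $\mu(S\cup T)<t+2/k$. Thus $\Omega_{S\cup T}$ has infinitely many elements of height less than $t+2/k$. Only finitely many of them belong to the number field $F_{k-1}$, and we let $\alpha_k$ be one that does not. As all primes in $S\cup T$ exceed $P_k$, the smooth locus of $C_k$ has a point with coordinates in $\Omega_{S\cup T}$. Let $F_k$ be the Galois closure over $\Q$ of the field generated by $F_{k-1}$, by $\alpha_k$, and by these coordinates. Then (c) and (d) hold, and $F_k\subseteq\Omega_S\cap\Omega_T$. Therefore (a) follows from (\ref{gap}), and (b) follows from (\ref{disj}).

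Let $L$ be the union of the fields $F_k$. Then $L/\Q$ is a Galois extension, and by (d) the field $L$ is pseudo algebraically closed. The numbers $\alpha_k$ are distinct, so (c) implies that $\eN(L)\le t$.

Next we show that for each $j\ge1$,
\begin{equation}\label{all}
h(\beta)>t\quad\text{for all $\beta$ in $LE_j\setminus F_{j-1}E_j$}.
\end{equation}
Given such a $\beta$, let $k\ge j$ be the index for which $\beta$ is in $F_kE_j\setminus F_{k-1}E_j$. By (b), the Galois extensions $F_k$ and $F_{k-1}E_k$ of $F_{k-1}$ are linearly disjoint over $F_{k-1}$. As $E_j\subseteq E_k$, it follows that
\begin{equation*}
F_kE_j\cap F_{k-1}E_k=F_{k-1}E_j.
\end{equation*}
Hence $\beta$ is in $F_kE_k\setminus F_{k-1}E_k$, and (\ref{all}) is a consequence of (a).

The case $j=1$ of (\ref{all}) asserts that $h(\beta)>t$ on $L\setminus\Q$. If $L'$ is a finite extension of $L$, then $L'\subseteq LE_j$ for some $j$. By (\ref{all}), the elements of $L'$ with height at most $t$ lie in the number field $F_{j-1}E_j$, and so there are finitely many of them. We conclude that
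\begin{equation*}
t\le\eN(L')\le\eN(L)\le t.
\end{equation*}
This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm3}}

Perturbations of the polynomial $x^p-x$ are a familiar source of totally $p$-adic numbers of small height, (see \cite{PS}). We require a version of this equation over the ring of integers $O_E$ of a number field $E$. The linear term is replaced by a linear map that lifts the Frobenius endomorphism of $O_E/pO_E$.

\begin{lemma}\label{lem7}
Let $E\subseteq\oQ$ be a number field. There is a constant $c(E)$ such that, for every sufficiently large prime $p$, there exist a number field $F\subseteq\Omega_{\{p\}}$ and an algebraic number $\alpha$ with
\begin{equation}\label{gen}
F(\alpha)=FE\quad\text{and}\quad h(\alpha)\le\frac{\log p+c(E)}{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_d$ be a basis of $O_E$ over $\Z$, and select $\vartheta$ in $O_E$ with $E=\Q(\vartheta)$. We assume that $p$ does not divide the discriminant of the minimal polynomial of $\vartheta$. Then $p$ is unramified in $E$, and $u\mapsto u^p$ is an $\mathbb F_p$-linear automorphism of $O_E/pO_E$. We lift its matrix to an integer matrix $A$ with entries in $\{0,1,\dots,p-1\}$, and regard $A$ as an endomorphism of the $\Z$-module $O_E$. If we write $u=y_1\omega_1+\cdots+y_d\omega_d$, then
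\begin{equation}\label{lang}
u^p=Au
\end{equation}
is a system of $d$ polynomial equations in $y=(y_1,\dots,y_d)$ with integer coefficients.

Let $U=\big(\sigma(\omega_j)\big)$ be the invertible matrix with rows indexed by the embeddings $\sigma:E\to\oQ$, and put $x=(x_\sigma)=Uy$. In these coordinates (\ref{lang}) takes the form
\begin{equation}\label{langx}
x_\sigma^p=\big(UAU^{-1}x\big)_\sigma\quad\text{for each $\sigma$}.
\end{equation}
The coordinate ring of (\ref{langx}) is spanned by the monomials in which every exponent is less than $p$. Hence (\ref{lang}) has at most $p^d$ solutions in any algebraically closed field of characteristic zero, and they are algebraic over $\Q$. On the other hand, every point of $\mathbb F_p^d$ is a solution of (\ref{lang}) modulo $p$. The Jacobian matrix of $u^p-Au$ is congruent to $-A$, and so it is invertible modulo $p$. By Hensel's lemma there is a solution in each of the $p^d$ residue classes of $\Z_p^d$. It follows that every solution in $\oQ_p^d$ lies in $\Z_p^d$. Therefore every solution in $\oQ^d$ has its coordinates in $\Omega_{\{p\}}$.

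Fix an embedding $\iota:\oQ\to\oQ_p$. Let $y$ be the solution in $\oQ^d$ for which $\iota(y)$ is congruent modulo $p$ to the coordinate vector of $\vartheta$. Then $\iota(x_\sigma)$ is congruent to $\iota(\sigma\vartheta)$ modulo $p$. By our assumption on $p$, the numbers $x_\sigma$ are distinct. We put
\begin{equation*}
F=\Q(y_1,\dots,y_d)\quad\text{and}\quad\alpha=x_{\sigma_0},
\end{equation*}
where $\sigma_0$ is the inclusion of $E$ in $\oQ$. Clearly $\alpha$ is in $FE$. An automorphism of $\oQ$ that fixes $F$ and restricts to $\sigma$ on $E$ sends $\alpha$ to $x_\sigma$. If it fixes $\alpha$, then $\sigma=\sigma_0$. This shows that $F(\alpha)=FE$.

Now let $v$ be a place of a number field that contains the entries of $U$ and $x$. We write $\|\ \|_v$ for the maximum norm on vectors, and also for the associated operator norm on matrices. From (\ref{langx}) we get $\|x\|_v^p\le\|U\|_v\|A\|_v\|U^{-1}\|_v\|x\|_v$. As $\|U\|_v\|U^{-1}\|_v\ge1$, it follows that
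\begin{equation}\label{loc}
(p-1)\log^+\|x\|_v\le\log^+\|A\|_v+\log\big(\|U\|_v\|U^{-1}\|_v\big).
\end{equation}
We have $\|A\|_v\le dp$ if $v$ is archimedean, and $\|A\|_v\le1$ otherwise. We multiply (\ref{loc}) by $n_v$ and sum over $v$. This gives the inequality in (\ref{gen}) with
\begin{equation*}
c(E)=\log d+\sum_vn_v\log\big(\|U\|_v\|U^{-1}\|_v\big),
\end{equation*}
which is finite and does not depend on $p$.
\end{proof}

We also need a nonzero element of $\Omega_{\{p\}}$ that has small positive height. The polynomial $z^p-z-p$ splits over $\Q_p$ by Hensel's lemma, and its complex roots satisfy $|z|^{p-1}\le p+1$. The product of its roots is $\pm p$, so one of them is not a root of unity. We denote such a root by $\beta_p$, and then
\begin{equation}\label{beta}
\beta_p\in\Omega_{\{p\}}\quad\text{and}\quad 0<h(\beta_p)\le\frac{\log(p+1)}{p-1}.
\end{equation}

Let $E_1,E_2,\dots$ be a sequence in which every number field occurs infinitely often. We construct finite Galois extensions $\Q=K_0\subseteq K_1\subseteq\cdots$ of $\Q$, none of which contains $\sqrt{-1}$. Suppose that $K_{j-1}$ is given. By the Chebotarev density theorem there are infinitely many primes $p$ that split completely in $K_{j-1}$ but not in $K_{j-1}(\sqrt{-1})$. For each of them, $\Omega_{\{p\}}$ contains $K_{j-1}$ and does not contain $\sqrt{-1}$. We select such a prime $p_j$, so large that Lemma \ref{lem7} applies to $E_j$ and the upper bounds in (\ref{gen}) and (\ref{beta}) are less than $1/j$. Let $F_j$ and $\alpha_j$ be provided by the lemma, and let $K_j$ be the Galois closure of $K_{j-1}F_j(\beta_{p_j})$ over $\Q$. Then $K_j\subseteq\Omega_{\{p_j\}}$, and so $K_j$ does not contain $\sqrt{-1}$.

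The union $K$ of the fields $K_j$ is a Galois extension of $\Q$, and $K\ne\oQ$. Let $K'\ne K$ be a finite extension of $K$, and let $\epsilon>0$. There exists $j>1/\epsilon$ such that $K'=KE_j$. Because $F_j\subseteq K$, it follows from (\ref{gen}) that $K'=K(\alpha_j)$. In particular $\alpha_j\ne0$, and we have $h(\alpha_j)<\epsilon$. If $\alpha_j$ is not a root of unity, then its height is positive by Kronecker's theorem, and it is the required generator. If $\alpha_j$ is a root of unity, then $\alpha_j\beta_{p_j}$ also generates $K'$ over $K$, and
\begin{equation*}
0<h(\alpha_j\beta_{p_j})=h(\beta_{p_j})<\epsilon.
\end{equation*}
Every nontrivial algebraic extension of $K$ contains a nontrivial finite extension of $K$, and therefore is not Bogomolov. This proves Theorem \ref{thm3}.

\end{document}
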